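\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}
\title{Multiaccess Coded Caching for Design Topologies via Orderings of the Cache-Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the memory-load tradeoff of Cheng, Wan, Elia and Caire for multiaccess coded caching (MACC) with a $t$-design access topology. The original proof constructs a placement delivery array, verifies its conditions, and then compresses the resulting multicast messages with an MDS code. We replace these stages by one rule: order the cache-nodes, and send the XOR of one packet for every user connected to at least $t$ of the leading nodes. A two-line observation gives decodability, and symmetry gives the load. This load is never larger than the original one and can be strictly smaller, at the price of a larger subpacketization. The only property of the topology that we use is that two users share fewer than $t$ cache-nodes. The same observation proves the companion theorem for $t$-group divisible designs, without orthogonal arrays.
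\end{abstract}

\section{Introduction}
Coded caching stores parts of a library near the users before their requests are known, so that one broadcast can later be useful to many of them. It was introduced by Maddah-Ali and Niesen (MN) \cite{MN} for a shared link on which every user owns a cache. Schemes with uncoded placement and XOR delivery are often described by the \emph{placement delivery arrays} (PDAs) of \cite{YCTC}.

In the multiaccess coded caching (MACC) model of \cite{HKD}, the storage is moved to $\Gamma$ cache-nodes, and each of the $K$ users reads $L$ of them. The topology in \cite{HKD} is cyclic. The authors in \cite{MKR} treated the topology with one user for every $L$-subset of nodes, and their scheme is optimal under uncoded placement \cite{BE}. Cheng, Wan, Elia and Caire \cite{CWEC} obtained schemes for the sparser topologies given by $t$-designs and $t$-group divisible designs ($t$-GDDs). Their arrays were later adapted to device-to-device networks \cite{UR}, and arbitrary topologies were approached by graph coloring algorithms \cite{YWC}.

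The main result of \cite{CWEC} is its Theorem~1, on $t$-designs.\footnote{Statement numbers and formulas of \cite{CWEC} refer to the arXiv version of October 2023.} Its proof, the only one we know, has two stages. Let each subfile be stored at $r$ nodes. The first stage builds a PDA with messages indexed by $(t+r)$-sets $\cS$ of nodes, where the message of $\cS$ serves the users having \emph{exactly} $t$ nodes in $\cS$. A user with more than $t$ nodes in $\cS$ already knows this message. The second stage removes that redundancy with a maximum distance separable (MDS) code, as in local graph coloring \cite{SDL}.

\paragraph*{Main contributions}
Our starting point is that the redundancy need not be created. All users with \emph{at least} $t$ nodes in $\cS$ can be served by the same XOR.
\begin{itemize}
\item We prove \cite[Theorem 1]{CWEC} in a single stage, with no arrays, MDS code or extension field, and with a load that is at most the original one. The whole proof is Section~\ref{sec-design}. It applies whenever two users share fewer than $t$ nodes.
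\item We prove \cite[Theorem 2]{CWEC} on $t$-GDDs in the same way. The orthogonal array assumed there is not needed, and the load is strictly smaller whenever $L>t$.
\end{itemize}

Several ingredients are borrowed. The two placements are those of \cite{MN} and \cite{YCTC,SZG}. Messages indexed by $(t+r)$-sets come from \cite{MKR}. Their use for designs, the omission of the sets lying inside a block, and the counts $S$ and $S'$ below come from \cite{CWEC}, and our Proposition~\ref{pro-key} extends the decoding arguments of those two papers. In index coding terms our delivery is a fractional clique cover \cite{BKL}, and averaging over orderings is familiar from converse proofs such as \cite{WTP}. What we add is the service of the users with more than $t$ nodes in $\cS$, with an ordering to select their subfiles.

\paragraph*{Notations}
\begin{itemize}
\item $[n]=\{1,\ldots,n\}$, and $\binom{[n]}{k}$ is the family of $k$-subsets of $[n]$.
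\item $\binom{n}{k}=0$ for $k>n$, and an empty sum equals $0$.
\end{itemize}

\section{System Model of MACC}
A server holds $N$ independent files $W_1,\ldots,W_N$ of equal size and broadcasts without errors to $K\le N$ users. There are $\Gamma$ cache-nodes, labelled by $[\Gamma]$, each with room for $M$ files. A user has no storage and reads the nodes in an $L$-set $\cB\subseteq[\Gamma]$, called its \emph{block}. Different users have different blocks, so we identify a user with its block. The family $\fB$ of blocks is the \emph{access topology}.
\begin{itemize}
\item {\bf Placement phase:} Every file is cut into $F$ equal packets, and every node stores at most $MF$ packets. The requests are not yet known. The number $F$ is the \emph{subpacketization}.
\item {\bf Delivery phase:} User $\cB$ asks for a file $W_{d_{\cB}}$. It must recover this file from the broadcast and the contents of its nodes.
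\end{itemize}
The \emph{load} $R$ is the size of the broadcast, measured in files, for the worst choice of requests. Running two schemes on complementary fractions of every file (memory sharing) shows that convex combinations of achievable pairs $(M,R)$ are achievable.

\section{Combinatorial Designs}
We need the following two standard structures \cite{CD}, where $1\le t\le L$.

\begin{definition}[$t$-design]\rm
A $t$-$(\Gamma,L,1)$ design is a family of $L$-subsets (blocks) of $[\Gamma]$ that covers each $t$-subset exactly once. It has $K=\binom{\Gamma}{t}/\binom{L}{t}$ blocks. \hfill$\square$
\end{definition}

\begin{definition}[$t$-GDD]\rm
Let $\Gamma=mq$ points be split into $m$ groups of size $q$. A $t$-$(m,q,L,1)$ GDD is a family of $L$-subsets (blocks), none having two points in one group, that covers exactly once each $t$-subset whose points lie in distinct groups. \hfill$\square$
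\end{definition}

In both structures,
\begin{align}\label{eq-packing}
|\cB\cap\cB'|<t\qquad\text{for all distinct }\cB,\cB'\in\fB .
\end{align}

\section{Main results}
For $r\in[\Gamma-L]$, put
\begin{align}\label{eq-counts}
S=\binom{\Gamma}{t+r}-K\binom{L}{t+r},\quad
A=\binom{L}{t}\binom{\Gamma-L}{r},\quad
S'=\sum_{i=1}^{r-1}\binom{L}{t+i}\binom{\Gamma-L}{r-i}.
\end{align}
The first theorem is proved in Section~\ref{sec-design}.

\begin{theorem}[$t$-design topology]\rm\label{th-design}
Let $1\le t\le L$ and let $\fB$ satisfy \eqref{eq-packing}; for instance, let $\fB$ be a $t$-$(\Gamma,L,1)$ design. For every $r\in[\Gamma-L]$, the load
\begin{align}\label{eq-load}
R_1=\frac{\binom{\Gamma-L}{r}}{\binom{\Gamma}{r}}\cdot\frac{S}{A+S'}
\ \le\ \frac{S-S'}{\binom{\Gamma}{r}\binom{L}{t}}
\end{align}
is achievable at $M=rN/\Gamma$, with the MN placement and XORs of packets. The lower convex envelope of these points and $(0,K)$ is achievable as well. \hfill$\square$
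\end{theorem}

The right side of \eqref{eq-load} is exactly the load of \cite[Theorem 1]{CWEC}, where $r$ is written $\mu\Gamma$.

\begin{remark}[The point $M=0$]\rm
The statement in \cite{CWEC} also lists $r=0$, where its formula evaluates to $0$. This endpoint has to be read as $(0,K)$: with empty caches and distinct requests, sending $K$ files is both necessary and sufficient.
\end{remark}

The second theorem is proved in Section~\ref{sec-GDD}.

\begin{theorem}[$t$-GDD topology]\rm\label{th-GDD}
Let $\fB$ be a $t$-$(m,q,L,1)$ GDD with $q\ge2$. The load
\begin{align}\label{eq-load-GDD}
R_2=\left(\sum_{i=t}^{L}\binom{L}{i}(q-1)^{-i}\right)^{-1}\le\ \frac{(q-1)^t}{\binom{L}{t}}
\end{align}
is achievable at $M=N/q$, with XORs of packets. \hfill$\square$
\end{theorem}

Theorem~2 of \cite{CWEC} assumes an orthogonal array of strength $s$, where $L\le s\le m$, and states the load $q^{m-s}(q-1)^t/\binom Lt$ at memory $(1-(1-1/q)^L)N$; its construction uses memory $N/q$. This load is at least $R_2$ and both memory values are at least $N/q$. Hence Theorem~\ref{th-GDD} implies that theorem for either value.

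\subsection{Performance analysis}
The right side of \eqref{eq-load} equals $R_1$ multiplied by $1+S'(S-A-S')/(SA)$. For the $2$-$(7,3,1)$ design the values are as follows.
\begin{center}
\begin{tabular}{|c|ccc|c|c|}
\hline
$r$ & $S$ & $A$ & $S'$ & Load in \cite{CWEC} & $R_1$\\ \hline
1 & 28 & 12 & 0 & $4/3$ & $4/3$\\
2 & 35 & 18 & 4 & $31/63$ & $5/11$\\
3 & 21 & 12 & 6 & $1/7$ & $2/15$\\
4 & 7 & 3 & 4 & $1/35$ & $1/35$\\ \hline
\end{tabular}
\end{center}

Our schemes cut the files more finely than those of \cite{CWEC}. Subpacketization is not part of the statement of either theorem there, and we leave it to the Appendix, on which the proofs do not depend. There we show that an extra factor of at most $(\Gamma-t)^{L-t}$ suffices for $R_1$, and we recover the original loads with the original subpacketizations. We do not treat the separate extension in \cite{CWEC} to designs of index $\lambda>1$.

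\subsection{Sketch of the scheme in Theorem~\ref{th-design}}
Take $t=r=2$ and the blocks $124$, $235$, $346$, $457$, $156$, $267$, $137$, written without braces. The subfile $W_{n,xy}$ is stored at nodes $x$ and $y$. Consider the ordering $1,2,\ldots,7$. Four users have at least two of the first $t+r=4$ nodes, namely $124$, $235$, $346$ and $137$. Each of them selects the first two nodes that it cannot read, and the server sends the XOR of one packet from each of
\[
W_{d_{124},35},\qquad W_{d_{235},14},\qquad W_{d_{346},12},\qquad W_{d_{137},24}.
\]
Each of the four users can read the three packets meant for the others. The corresponding message of \cite{CWEC} has only the last three terms and is useless to user $124$.

Now run through all orderings. A given user is served for $22$ of the $35$ possible sets of four leading nodes, and it lacks $6/21$ of its file. So the load is $\frac{6}{21}\cdot\frac{35}{22}=\frac5{11}$.

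\section{The $t$-design access topology: Proof of Theorem~\ref{th-design}}
\label{sec-design}
Decoding will rest on the following observation.

\begin{proposition}\rm\label{pro-key}
Assume \eqref{eq-packing}. Let $\cB\ne\cB'$ be blocks and let $\cS,\cD\subseteq[\Gamma]$. If $\cD\supseteq\cS\setminus\cB$ and $|\cS\cap\cB'|\ge t$, then $\cD$ meets $\cB'$.
\end{proposition}
\begin{proof}
By \eqref{eq-packing}, some node of $\cS\cap\cB'$ is outside $\cB$. That node is in $\cD$.
\end{proof}

\subsection{Placement}
Cut each file $W_n$ into equal subfiles $W_{n,\cD}$, $\cD\in\binom{[\Gamma]}{r}$, and store $W_{n,\cD}$ at the nodes in $\cD$. Every node holds a fraction $r/\Gamma$ of the library. User $\cB$ lacks exactly the subfiles with $\cD\cap\cB=\emptyset$.

\subsection{Delivery}
The \emph{head} of an ordering of $[\Gamma]$ is the set $\cS$ of its first $t+r$ nodes. There is one time slot for each ordering whose head lies in no block.
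\begin{quote}
{\bf Rule.} The slot serves every user $\cB$ with $|\cS\cap\cB|\ge t$. For each such user take the next packet of $W_{d_{\cB},\cD}$, where $\cD$ consists of the first $r$ nodes of the ordering that are outside $\cB$. Send the XOR of these packets.
\end{quote}
Here every subfile is cut into $p$ equal packets, with $p$ given in \eqref{eq-p} below, and ``next'' means the $j$-th packet on the $j$-th occurrence of the pair $(\cB,\cD)$.

A served user $\cB$ has at most $r$ nodes of the head outside its block, so its set $\cD$ contains $\cS\setminus\cB$. By Proposition~\ref{pro-key}, every other served user can read the packet taken for $\cB$. Thus each served user cancels all other terms of the XOR and obtains its own packet.

\subsection{Load}
Each $(t+r)$-set is the head of $c=(t+r)!\,(\Gamma-t-r)!$ orderings and, by \eqref{eq-packing}, lies in at most one block. So there are $cS$ slots.

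A head with at least $t$ nodes in $\cB$ lies in no other block. Hence an ordering is a slot serving $\cB$ if and only if
\begin{align}\label{eq-served}
t\le|\cS\cap\cB|<t+r ,
\end{align}
which holds for $c(A+S')$ orderings by \eqref{eq-counts}. Permuting the nodes outside $\cB$ preserves \eqref{eq-served}, so all $r$-sets $\cD$ disjoint from $\cB$ are selected for $\cB$ equally often, namely
\begin{align}\label{eq-p}
p=c(A+S')\Big/\binom{\Gamma-L}{r}
\end{align}
times each. Thus $p$ is a positive integer independent of $\cB$, and every user receives all $p$ packets of every subfile it lacks. The load is $cS/\big(p\binom{\Gamma}{r}\big)=R_1$.

A user is served in no more slots than there are, so $S\ge A+S'$. Therefore
\[
\frac{S}{A+S'}=1+\frac{S-A-S'}{A+S'}\le 1+\frac{S-A-S'}{A}=\frac{S-S'}{A},
\]
which is the inequality in \eqref{eq-load}. Sending the requested files achieves $(0,K)$, and memory sharing gives the envelope. \hfill$\blacksquare$

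\section{The $t$-GDD access topology: Proof of Theorem~\ref{th-GDD}}
\label{sec-GDD}
\subsection{Placement}
A \emph{transversal} is a set with one node from each group. Cut each file into $q^m$ equal subfiles $W_{n,\cD}$ indexed by the transversals, and store $W_{n,\cD}$ at the nodes in $\cD$. Then $M=N/q$.

\subsection{Delivery}
A slot is a choice of a first node and a different second node in every group, so there are $q^m(q-1)^m$ slots. Let $\cS$ be the set of first nodes. The slot serves every user $\cB$ with $|\cS\cap\cB|\ge t$. The set $\cD$ of this user is obtained from $\cS$ by replacing each node of $\cS\cap\cB$ with the second node of its group. It is disjoint from $\cB$, since $\cB$ has at most one node in a group. As before, the server sends the XOR of the next packets of the subfiles $W_{d_{\cB},\cD}$. Since $\cD\supseteq\cS\setminus\cB$, every served user decodes by Proposition~\ref{pro-key}.

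\subsection{Load}
Fix $\cB$ and a transversal $\cD$ disjoint from it. To form a slot that selects $\cD$ for $\cB$, choose $\cS\cap\cB$ to be any subset of $\cB$ of size $i\ge t$. In the $i$ groups of this subset, the first node is in $\cB$ and the second is in $\cD$. In every other group, the first node is in $\cD$ and the second can be chosen in $q-1$ ways. So there are
\[
p=\sum_{i=t}^{L}\binom{L}{i}(q-1)^{m-i}
\]
such slots. With $p$ packets per subfile all requests are met, and the load is $q^m(q-1)^m/(pq^m)=R_2$. Keeping only the term $i=t$ gives the inequality in \eqref{eq-load-GDD}. \hfill$\blacksquare$

\section{Conclusion}
When two users share fewer than $t$ cache-nodes, one XOR can serve all users having at least $t$ of the leading nodes of an ordering. This fact and a symmetric count give both theorems of \cite{CWEC}, and show that MDS coding is not needed to reach their loads. We make no claim that the new loads are optimal for $L>t$.

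\appendix[Subpacketization]
\emph{Fewer packets for $R_1$.} The first $L+r$ nodes of an ordering include at least $r$ nodes outside any block. So the users served in Section~\ref{sec-design} and their sets $\cD$ depend only on the head and the sequence of the next $L-t$ nodes. These data split the slots into classes of size $(t+r)!\,(\Gamma-L-r)!$. Keeping one slot per class divides both $p$ and the number of slots by this size, and leaves the load unchanged. The number of packets per subfile becomes
\begin{align*}
&\sum_{i=0}^{\min\{r-1,L-t\}}\binom{L}{t+i}\frac{r!}{(r-i)!}\,\frac{(\Gamma-t-r)!}{(\Gamma-L-r+i)!}\\
&\qquad\le\binom Lt\sum_{i=0}^{L-t}\binom{L-t}{i}r^i(\Gamma-t-r)^{L-t-i}=\binom Lt(\Gamma-t)^{L-t},
\end{align*}
where we used $\binom{L}{t+i}\le\binom Lt\binom{L-t}{i}$. For $L=t$ there is one packet per subfile, and the scheme is that of \cite{MKR}.

The next two paragraphs restate the constructions of \cite{CWEC}, verified through Proposition~\ref{pro-key}.

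\emph{The original $t$-design load with $F=\binom{\Gamma}{r}\binom Lt$.} Form one XOR $X_{\cS}$ for each of the $S$ heads lying in no block, serving only the users with $|\cS\cap\cB|=t$, on $\cD=\cS\setminus\cB$. Each missing subfile is selected $p=\binom Lt$ times. By Proposition~\ref{pro-key}, user $\cB$ can decode from these messages, and it can compute by itself the $S'$ messages with $t<|\cS\cap\cB|<t+r$. View packets as vectors over a field of characteristic two containing distinct nonzero elements $\alpha_{\cS}$, and send $\sum_{\cS}\alpha_{\cS}^{j}X_{\cS}$ for $0\le j<S-S'$. Every user finds its other $S-S'$ messages from an invertible Vandermonde system. The load is $(S-S')/F$.

\emph{The original $t$-GDD load with $F=q^s\binom Lt$.} An orthogonal array of strength $s$ and index one is a family of $q^s$ transversals in which any $s$ nodes from distinct groups occur together exactly once. Index the subfiles by this family. Each node is in $q^{s-1}$ members, so $M=N/q$. Identify each group with $\mathbb Z_q$, and take one slot for each pair $(\cS,\delta)$, where $\cS$ is any transversal and $\delta\in(\mathbb Z_q\setminus\{0\})^t$. If $|\cS\cap\cB|=t$, obtain $\cD$ from $\cS$ by adding the entries of $\delta$ to the nodes of $\cS\cap\cB$ in the order of their groups, and serve $\cB$ on $\cD$ if $\cD$ belongs to the family. Proposition~\ref{pro-key} gives decodability. For a block $\cB$ and a member $\cD$ disjoint from it, each choice of the $t$-set $\cS\cap\cB$ determines exactly one slot. Hence $p=\binom Lt$, and the load is $q^{m-s}(q-1)^t/\binom Lt$.

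\end{document}
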